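\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Kh}{Kh}
\newcommand{\Khr}{\widetilde{\Kh}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\half}{\tfrac12}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{detect}{Theorem~\ref{thm:main}}

\begin{document}
\title{A short proof that Khovanov homology detects T(2,6)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Martin's theorem that $T(2,6)$ is the only link in $S^3$ with its Khovanov homology. Apart from Dowlin's spectral sequence and standard properties of link Floer homology, the proof is a count of the terms of the Alexander polynomial.
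\end{abstract}

\section{Introduction}

The Khovanov homology $\Kh^{i,j}(L,R)$ of an oriented link $L\subseteq S^3$ is a bi-graded $R$-module which categorifies the Jones polynomial~\cite{Kh}. It \emph{detects} a link if no other link has the same bi-graded homology. Among the links it detects are the unknot~\cite{KM}, the trefoils~\cite{BaSi}, the Hopf links~\cite{BSX} and $T(2,4)$~\cite{XZ}. We give a new proof of the following result of Martin~\cite{Martin}.

\begin{detect}
If $\Kh(L,\Z)$ and $\Kh(T(2,6),\Z)$ are isomorphic as bi-graded groups, then the oriented link $L$ is isotopic to $T(2,6)$.
\end{detect}

Martin identifies the components of $L$ using the Lee and Batson--Seed spectral sequences~\cite{Lee,BatSe} together with unknot and trefoil detection. He then proves a braid detection theorem, shows in seven cases that it applies to $L$, and concludes with the classification of unknotted closed $3$-braids. A second proof, by Li, Xie and Zhang~\cite{LXZ}, also uses the Batson--Seed spectral sequence, braid detection and a case analysis. So does not ours: it needs no braids and no case analysis, and Dowlin's spectral sequence~\cite{Dowlin} is the only one from Khovanov homology that appears.

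The idea is as follows. Suppose that $L$ has linking number $n$ and thin link Floer homology of rank at most $4n$. The rank leaves room for at most $n$ powers of $x$ in the Alexander polynomial $\Delta_L(x,y)$, while the Torres formula requires one in each residue class modulo $n$. This forces $\Delta_L$ to be a sum of $n$ monomials and the components to be unknots. When $n=3$ the monomials lie on a diagonal by symmetry, and so $L$ bounds an annulus.

Several ingredients come from earlier work. The use of Dowlin's spectral sequence to obtain thinness is Martin's. Li, Xie and Zhang already play the coefficients of $\Delta_L$ and the Torres formula against the rank of link Floer homology, for links whose components have been identified. The final step with the annulus is that of Binns and Martin~\cite[Section~3]{BM}, who credit it to Gorsky. What is new is the count by residue classes and the way it is used to identify the components, both in Section~\ref{sec:thin}.

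Section~\ref{sec:all}, which is not needed for Theorem~\ref{thm:main}, extends the proof to every $T(2,2n)$. Binns and Dey~\cite{BD} treated $T(2,8)$ and $T(2,10)$, and we know of no earlier proof for $n>5$.

\section{Background}

\subsection{Khovanov homology}\label{sec:kh}

Khovanov homology over any field determines the Jones polynomial $V_L(t)$. If $L$ has $c$ components then $V_L(1)=(-2)^{c-1}$. If $L$ has two components and linking number $n$, then $V_L'(1)=-3n$, and reversing one component multiplies $V_L$ by $t^{-3n}$. Mirroring replaces $t$ by $t^{-1}$. For these facts see~\cite{Jones,Murakami}.

Reduced and unreduced Khovanov homology over $\F$ are related by~\cite[Corollary~3.2.C]{Shu}
\begin{equation}\label{eq:shu}
\Kh^{i,j}(L,\F)\cong\Khr^{i,j-1}(L,\F)\oplus\Khr^{i,j+1}(L,\F).
\end{equation}

The pointed Khovanov homology of a two-component link~\cite{BLS}, as normalized in~\cite[Section~3.1]{Dowlin}, is the homology of a mapping cone formed from two copies of the reduced complex. The grading $j-2i$ is shifted by the same amount on both copies. Over $\Q$ there is a spectral sequence from this homology to the knot Floer homology of the mirror of $L$, which takes $j-2i$ to $2M-2A$ up to an overall shift~\cite[Theorem~1.6]{Dowlin}. Here $M$ and $A$ are the Maslov and Alexander gradings.

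\subsection{Knot Floer homology and link Floer homology}

All Floer groups have coefficients in $\Q$, with signs as in~\cite{Dowlin}. For the passage from $\F$ to $\Q$ in the standard facts below, see~\cite{Sarkar} and~\cite[Section~2]{BD}.

Let $L=K_1\cup K_2$ have linking number $n>0$. Its link Floer homology $\HFL(L)$ has a Maslov grading $M\in\Z$ and Alexander gradings $a,b\in\Z+\frac n2$ associated to $K_1$ and $K_2$~\cite{OSlink}. We write $H(a,b)$ for the summand in Alexander gradings $(a,b)$. A \emph{column} is the sum of the $H(a,b)$ with $a$ fixed, and a \emph{row} is the sum with $b$ fixed. Setting $A=a+b$ recovers $\HFK(L)$, up to a shift in $M$.

We call $L$ \emph{thin} if $a+b-M$ is constant on $\HFL(L)$. Mirroring $L$ or reversing a component preserves thinness and total rank, and reversing $K_2$ replaces $b$ by $-b$~\cite[Section~8]{OSlink}.

Normalize the Alexander polynomial so that $\Delta_L(x^{-1},y^{-1})=\Delta_L(x,y)$ and $\Delta_L(1,1)=n$. Its exponents lie in $\Z+\frac{n-1}2$. The Torres formula~\cite{Torres} reads
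\begin{equation}\label{eq:torres}
x^{(n-1)/2}\,\Delta_L(x,1)=(1+x+\dots+x^{n-1})\,\Delta_{K_1}(x),
\end{equation}
where $\Delta_{K_1}$ is symmetric and $\Delta_{K_1}(1)=1$. The same holds for $y$ and $K_2$. We use four further facts.

\begin{itemize}
\item[(F1)] The graded Euler characteristic of $\HFL(L)$ is $\pm(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})\Delta_L(x,y)$ \cite[Theorem~1.3]{OSlink}.

\item[(F2)] Column $a$ has a differential lowering $M$ by one whose homology is $\HFK(K_1,a-\frac n2)\otimes W$, where $W$ has one generator in each of the Maslov gradings $0$ and $-1$. The same holds for rows and $K_2$ (\cite[Proposition~7.1]{OSlink}, \cite[Lemma~2.4]{BG}).

\item[(F3)] For a knot $K$ we have $\HFK_m(K,s)\cong\HFK_{m-2s}(K,-s)$~\cite{OSknot}, and the largest $s$ with $\HFK(K,s)\ne0$ is the genus of $K$~\cite{OSgenus}.

\item[(F4)] For any oriented two-component link, the largest Alexander grading in which $\HFK$ is non-zero is $1-\chi/2$. Here $\chi$ is the maximal Euler characteristic of a Seifert surface, possibly disconnected but with no closed components (\cite[Theorem~1.1]{Ni}, see also~\cite{Juhasz}).
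\end{itemize}

\subsection{Thin links of small rank}\label{sec:thin}

\begin{prop}\label{prop:squares}
Let $L$ be a thin two-component link with linking number $n>0$ and $\dim\HFL(L)\le 4n$. Then
\[
\Delta_L(x,y)=\sum_{(i,j)\in S}x^iy^j
\]
for a set $S$ of $n$ points. The first coordinates of these points are distinct, the second coordinates are distinct, and the sums $i+j$ all have the same parity. Moreover, $\dim H(a,b)$ is the number of unit squares centered at points of $S$ which have $(a,b)$ as a corner.
\end{prop}

\begin{proof}
Since $L$ is thin, the gradings $M$ and $a$ agree on each row up to a shift. The Poincar\'e polynomial of a chain complex is that of its homology plus $(1+x)$ times that of its boundaries. By (F2), the Poincar\'e polynomial of a row is therefore $(1+x)$ times a polynomial with non-negative coefficients. In other words, there are integers $r(i,b)\ge0$ with
\begin{equation}\label{eq:r}
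\dim H(a,b)=r(a-\half,b)+r(a+\half,b).
\end{equation}
Their sum is half the total rank, so it is at most $2n$. Substitute~\eqref{eq:r} into (F1), use thinness to determine the signs, and cancel the factor $x^{1/2}-x^{-1/2}$. This gives
\begin{equation}\label{eq:norm}
(y^{1/2}-y^{-1/2})\,\Delta_L(x,y)=\pm\sum_{i,b}(-1)^{i+b+1/2}\,r(i,b)\,x^iy^b .
\end{equation}

Write $\Delta_L=\sum_i x^i d_i(y)$. If $d_i\neq0$ then $(y^{1/2}-y^{-1/2})d_i$ has at least two terms, so $\sum_b r(i,b)\ge2$. Hence at most $n$ of the $d_i$ are non-zero.

On the other hand, modulo $x^n-1$ the right side of~\eqref{eq:torres} is $1+x+\dots+x^{n-1}$, because this sum is fixed by multiplication by $x$ and $\Delta_{K_1}(1)=1$. So the integers $d_i(1)$ add up to $1$ over each of the $n$ residue classes of $i$ modulo $n$.

It follows that each class contains exactly one non-zero $d_i$, and that this $d_i$ has $d_i(1)=1$ and $\sum_b r(i,b)=2$. Then $(y^{1/2}-y^{-1/2})d_i$ is a difference of two powers of $y$, so up to sign $d_i$ is a sum of consecutive powers of $y$. As $d_i(1)=1$, it is a single power $y^j$.

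This gives the set $S$, with distinct first coordinates. Exchanging the components shows that the second coordinates are distinct. For every $(i,j)\in S$ the coefficient of $x^iy^{j+1/2}$ in~\eqref{eq:norm} is $+1$, so the parity of $i+j$ is constant. Finally, $r$ equals $1$ at the points $(i,j\pm\half)$ with $(i,j)\in S$ and vanishes elsewhere, so~\eqref{eq:r} gives the last claim.
\end{proof}

From now on a \emph{square} is one of these $n$ unit squares, and its \emph{height} is the second coordinate of its center.

\begin{cor}\label{cor:unknots}
Under the same hypotheses both components of $L$ are unknots, and $S$ is the graph of a permutation of $\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$.
\end{cor}

\begin{proof}
Let $g$ be the genus of $K_1$. By (F3) there is an $m$ such that $\HFK_m(K_1,g)$ and $\HFK_{m-2g}(K_1,-g)$ are non-zero. By (F2), column $\frac n2+g$ is non-zero in Maslov gradings $m$ and $m-1$, and column $\frac n2-g$ is non-zero in Maslov gradings $m-2g$ and $m-2g-1$. Since $a+b-M$ is constant, both columns are non-zero at the same two values $b=c\pm\half$.

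A column meets at most two squares, and if it meets two then their heights have opposite parity. So it cannot meet squares of both heights $c-1$ and $c+1$. Each of our two columns must therefore meet a square of height $c$. There is only one such square and it has width $1$. Thus $2g\le1$, and $K_1$ is an unknot.

Now~\eqref{eq:torres} with $\Delta_{K_1}=1$ shows that the first coordinates of $S$ are as claimed. The same argument applies to $K_2$ and the second coordinates.
\end{proof}

\section{Khovanov homology detects T(2,6)}\label{sec:main}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $i=0$ & $i=1$ & $i=2$ & $i=3$ & $i=4$ & $i=5$ & $i=6$\\ \hline
$j-2i=6$ & $\F$ & & $\F$ & $\F$ & $\F$ & $\F$ & $\F$\\ \hline
$j-2i=4$ & $\F$ & & $\F$ & $\F$ & $\F$ & $\F$ & $\F$\\ \hline
\end{tabular}
\caption{The Khovanov homology of $T(2,6)$ over $\F$, obtained from~\cite[Section~6.2]{Kh}.}\label{table}
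\end{table}

We orient $T(2,6)$ as a positive braid closure. Its Khovanov homology over $\F$ is recorded in Table~\ref{table}, and its Jones polynomial is
\begin{equation}\label{eq:jones}
-t^{5/2}-t^{9/2}+t^{11/2}-t^{13/2}+t^{15/2}-t^{17/2}.
\end{equation}

\begin{thm}\label{thm:main}
If $\Kh(L,\Z)$ and $\Kh(T(2,6),\Z)$ are isomorphic as bi-graded groups, then the oriented link $L$ is isotopic to $T(2,6)$.
\end{thm}

We deduce the theorem from two propositions.

\begin{prop}\label{prop:thin}
A link $L$ as in Theorem~\ref{thm:main} is a thin two-component link with linking number $3$ and $\dim\HFL(L)\le12$.
\end{prop}

\begin{prop}\label{prop:annulus}
A link $L$ as in Theorem~\ref{thm:main} is, ignoring orientations, the boundary of an unknotted annulus.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:thin} and~\ref{prop:annulus}]
An unknotted annulus is determined by its number of full twists, which here is $\pm3$. So $L$ is $T(2,\pm6)$ as an unoriented link. These links are invertible and $L$ has linking number $+3$, so $L$ is either $T(2,6)$ or its mirror with one component reversed. The Jones polynomial of the latter is $t^9V_{T(2,6)}(t^{-1})$. Its lowest exponent is $1/2$, so it differs from~\eqref{eq:jones}.
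\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
The Jones polynomial of $L$ is~\eqref{eq:jones}, so $V_L(1)=-2$ and $V_L'(1)=-9$. Hence $L$ has two components and linking number $3$.

By the universal coefficient theorem $\Kh(L,\F)$ is given by Table~\ref{table}. By~\eqref{eq:shu}, $\Khr(L,\F)$ has rank $6$ and is supported on $j-2i=5$. Then $\Khr(L,\Q)$ has rank at most $6$ and is supported on the same diagonal. The rational pointed Khovanov homology of $L$ thus has rank at most $12$ and lies on one diagonal. Dowlin's spectral sequence shows that the mirror of $L$, and hence $L$, is thin with link Floer homology of rank at most $12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
By Proposition~\ref{prop:thin} we may apply Section~\ref{sec:thin} with $n=3$. The components of $L$ are unknots, and $S$ is the graph of a permutation of $\{-1,0,1\}$. The symmetry of $\Delta_L$ gives $S=-S$, so $S$ lies on a line $j=\epsilon i$ with $\epsilon=\pm1$. The maximum of $a-\epsilon b$ over the corners of the squares is therefore $1$.

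Reverse $K_2$ if $\epsilon=1$, so that the Alexander grading of knot Floer homology becomes $a-\epsilon b$. By (F4) the resulting link has a Seifert surface of Euler characteristic $0$. This surface is connected because the linking number is non-zero, so it is an annulus. Its core is isotopic to the unknot $K_1$.
\end{proof}

\section{Khovanov homology detects T(2,2n)}\label{sec:all}

The only step above that is special to $n=3$ is the one placing $S$ on a diagonal. We replace it by following a zigzag in the link Floer complex, in the spirit of~\cite[Section~12]{OSlink} and~\cite{BD}.

\begin{prop}\label{prop:diagonal}
In Proposition~\ref{prop:squares}, the set $S$ lies on one of the lines $j=\pm i$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:unknots}, $S$ is the graph of a permutation $\pi$. Put $e=\frac{n-1}2$ and $u=\pi(e)$. We claim that
\begin{equation}\label{eq:run}
\pi(e-k)=u+k\qquad\text{for }0\le k\le e-u .
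\end{equation}

The bi-filtered link Floer complex has a reduced model with underlying space $\HFL(L)$. Since $L$ is thin, its differential is a sum of anticommuting differentials $\partial_1$ and $\partial_2$, which lower $a$ and $b$ respectively by one. These are the row and column differentials of (F2). As the components are unknots, all rows and columns are exact except for row $\frac n2$ and column $\frac n2$. Column $\frac n2$ has rank two and so does its homology, so $\partial_2$ vanishes on it.

Let $p_k=(e-k+\half,\,u+k+\half)$. We prove~\eqref{eq:run} by induction on $k$, constructing along the way a non-zero $z_k\in H(p_k)$ with $\partial_1\partial_2z_k=0$. For $k=0$ any non-zero element of $H(p_0)$ will do.

Suppose this has been done up to some $k<e-u$. The squares to the right of the one centered at $(e-k,u+k)$ have height less than $u+k$, so $H$ vanishes at $p_k+(1,0)$. The row through $p_k$ is exact, so $w=\partial_1z_k$ is non-zero. Since $\partial_2w=0$ and the column containing $w$ is exact, $w=\partial_2z_{k+1}$ for a non-zero $z_{k+1}\in H(p_{k+1})$. We have $\partial_1\partial_2z_{k+1}=\partial_1w=0$. The point $p_{k+1}$ must be a corner of the square centered at $(e-k-1,\pi(e-k-1))$, so $\pi(e-k-1)$ is $u+k+1$ or $u+k+2$. Parity excludes the second value, and the induction is complete.

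The mirror of $L$ with $K_2$ reversed satisfies the same hypotheses and has Alexander polynomial $\Delta_L(x,y^{-1})$. For this link~\eqref{eq:run} says that $\pi(e-k)=u-k$ for $0\le k\le e+u$. If $-e<u<e$, the two formulas contradict each other at $k=1$. So $u=\pm e$, and one of them gives $\pi=\pm\mathrm{id}$.
\end{proof}

\begin{thm}
For $n\ge1$, a link $L$ with the same bi-graded Khovanov homology over $\F$ as $T(2,2n)$ is isotopic to $T(2,2n)$.
\end{thm}

\begin{proof}
The group $\Kh(T(2,2n),\F)$ has rank $4n$ and is supported where $j-2i$ is $2n-2$ or $2n$~\cite[Section~6.2]{Kh}. The proof of Proposition~\ref{prop:thin} shows that $L$ is a thin two-component link with linking number $n$ and $\dim\HFL(L)\le4n$. Corollary~\ref{cor:unknots}, Proposition~\ref{prop:diagonal} and the proof of Proposition~\ref{prop:annulus} show that $L$ bounds an unknotted annulus.

So $L$ is $T(2,2n)$ or its mirror with one component reversed. For $n=1$ both are the positive Hopf link. For $n>1$ their Jones polynomials have the distinct lowest exponents $n-\half$ and $\half$.
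\end{proof}

\end{document}
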